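# Entangled Bogoliubov emission from a quantum fluid of light at any lattice temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** A coherently driven quantum fluid of light emits photon pairs on the two sides of the laser line. In semiconductor microcavities, thermal phonons feed the same Bogoliubov modes, and it has been proposed that quantum correlations require cooling below a crossover temperature. In this work we solve the linearized exciton-photon-phonon model for the two-photon correlations and show that there is no such requirement. One joint quadrature of the normal and ghost emission contains no phonon operator. Excitonic saturation and exciton loss together squeeze it below shot noise. The logarithmic negativity therefore has a nonzero, temperature-independent lower bound, which is also its high-temperature limit. For a published GaAs sample the predicted squeezing reaches 11%. We extend the result to inhomogeneous fluids and find the exact reservoir occupation at which a temperature threshold appears. For Coulomb interactions, we also show without linearization that the emission is nonclassical at every temperature.

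## I. INTRODUCTION

Interactions in a Bose fluid mix particles with holes. In a driven fluid of exciton-polaritons, this mixing gives each Bogoliubov excitation two emission lines: a normal one above the laser frequency and a ghost one below it [1]. Vacuum fluctuations populate these lines in pairs [2], and polariton devices have produced squeezed light [3,4].

The fluid also sits in a crystal. Frérot *et al.* [5] showed, in theory and experiment, that acoustic phonons dominate the Bogoliubov emission at typical cryogenic temperatures. They derived a crossover temperature below which vacuum fluctuations take over. It lies between 2.5 and 4.5 K for their normal branch and does not exist for their ghost branch at large angles. They suggested that reaching this regime is probably necessary for quantum correlations, and left the two-photon correlations open.

Later work has addressed parts of the question. Claude *et al.* [6] measured normal-ghost correlations in micropillars. Their single-mode, narrow-line theory gives a zero-delay correlation $g^{(2)}=2+1/[4n_b(n_b+1)]$ for a mode occupation $n_b$. This exceeds the classical value 2, but the margin vanishes on heating, so the neglected terms can decide its sign. A toy model finds that phonon noise can suppress pair entanglement [7], and a recent proposal for detecting entanglement in polariton fluids omits phonons [8]. In optomechanics, some entanglement is known to tolerate large thermal noise [9,10], although the optimal sideband variance of Ref. [9] tends to shot noise as the temperature grows.

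In this work, we obtain the pair correlations of the model of Ref. [5] at all momenta, frequencies and temperatures, with no narrow-line or single-band approximation. The pairs are entangled at every temperature. When excitonic saturation is present, as it is in the experiment, the entanglement tends to a nonzero constant at high temperature. We build on three known ideas: cancelling frequency noise by a choice of quadrature [11], detecting two sidebands with complex weights [12], and squeezing by saturation [13].

Section II develops the theory. Section III applies it to the sample of Ref. [5]. Section IV discusses what can destroy the entanglement, and Section V concludes.

## II. THEORY

### A. Microscopic model and observables

We set $\hbar=k_B=1$ and measure frequencies from the laser. The Hamiltonian of Ref. [5], for photons $\hat a$ and excitons $\hat b$, is

$$
\hat H=\hat H_{\rm lin}+\hat H_{\rm ph}+\int d^2r\Big[\frac{g_x}{2}\hat b^{\dagger2}\hat b^2-\frac{g_s}{2}\big(\hat a^\dagger\hat b^\dagger\hat b^2+{\rm h.c.}\big)+\hat\xi\,\hat b^\dagger\hat b\Big].\tag{1}
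$$

Here $\hat H_{\rm lin}$ contains the dispersions $\omega_{c,\bf q}$ and $\omega_{x,\bf q}$, the coupling $\frac\Omega2(\hat a^\dagger\hat b+{\rm h.c.})$, and a drive at momentum ${\bf q}_p$. The field $\hat\xi$ is the deformation potential of the phonons. Photon and exciton amplitudes decay at rates $\kappa>0$ and $\gamma_{\bf q}>0$.

We complete the treatment of Ref. [5] in two ways, both needed to preserve the output commutators. We keep the phonon self-energy, and we attach a vacuum Langevin force to the exciton damping.

For $\omega>0$, let $\hat a_N$ be the output mode at $({\bf q}_p+{\bf q},\omega)$ and $\hat a_G$ the one at $({\bf q}_p-{\bf q},-\omega)$. Omitting the factor $2\pi\delta(\omega-\omega')$, their state is described by

$$
\mathcal N=\begin{pmatrix}n_N&m\\ m^*&n_G\end{pmatrix},\qquad n_{N,G}=\langle\hat a_{N,G}^\dagger\hat a_{N,G}\rangle,\quad m=\langle\hat a_G\hat a_N\rangle .\tag{2}
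$$

The diagonal entries are the spectra studied in Ref. [5]. We use three standard facts.

1. Every separable state has $\mathcal N\ge0$ [14]. For these Gaussian states the converse also holds [15].
2. For $\hat Z=z_1^*\hat a_N+z_2^*\hat a_G^\dagger$, the symmetrized variance in shot-noise units is $V=1+2{\bf z}^\dagger\mathcal N{\bf z}/\|{\bf z}\|^2$. The partially transposed covariance matrix has the eigenvalues of $1+2\mathcal N$ as its symplectic eigenvalues. The logarithmic negativity [16] is thus $\mathcal E=\max\{0,-\ln\min_{\bf z}V\}$.
3. Wick's theorem gives $g^{(2)}=2+\Delta/(n_Nn_G)$ with $\Delta=|m|^2-n_Nn_G$. The pair is entangled exactly when $\Delta>0$.

### B. Bogoliubov theory

*Mean field.–* Take $\psi_x=\sqrt{n_x}$ real, write $\gamma_0=\gamma_{{\bf q}_p}$, and absorb the static phonon shift in $\omega_x$. The exciton equation is

$$
(\omega_{x,{\bf q}_p}+g_xn_x-i\gamma_0)\psi_x+\big(\tfrac\Omega2-g_sn_x\big)\psi_c-\tfrac12g_sn_x\psi_c^*=0.\tag{3}
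$$

We assume a dynamically stable working point with $0\le g_sn_x<\Omega/3$, and define

$$
w_p=\frac{\Omega-3g_sn_x}{2},\qquad s=\frac{g_sn_x}{w_p},\qquad w_e=\frac{\Omega-g_sn_x}{2}=(1+s)w_p .\tag{4}
$$

Let $\mu=\mu'+i\mu''=g_xn_x-g_s\psi_x\psi_c$. The imaginary part of Eq. (3) reads $w_e\,{\rm Im}\,\psi_c=\gamma_0\psi_x$, so that

$$
(1+s)\mu''=-s\gamma_0 .\tag{5}
$$

*Fluctuations.–* Let $\alpha=(\hat a_{{\bf q}_p+{\bf q}},\hat a^\dagger_{{\bf q}_p-{\bf q}})^T$, and define $\beta$ likewise for the excitons. Subscripts $N$ and $G$ refer to ${\bf q}_p\pm{\bf q}$. Set

$$
{\bf p}=(1,1)^T/\sqrt2,\qquad {\bf e}=(1,-1)^T/\sqrt2,\qquad \gamma={\rm diag}(\gamma_N,\gamma_G),\qquad \bar\gamma=\tfrac12(\gamma_N+\gamma_G).
$$

Linearizing the Heisenberg-Langevin equations gives

$$
\mathcal L\begin{pmatrix}\alpha\\ \beta\end{pmatrix}=\begin{pmatrix}\zeta_c\\ \zeta_x\end{pmatrix},\qquad \mathcal L=\begin{pmatrix}\Lambda_c&-W\\ -W&\Lambda_x\end{pmatrix},\tag{6}
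$$

with

$$
\begin{aligned}
W&=w_p\,{\bf pp}^\dagger+w_e\,{\bf ee}^\dagger,\\
\Lambda_c&={\rm diag}(\omega-\omega_{c,N}+i\kappa,\;-\omega-\omega_{c,G}-i\kappa),\\
\Lambda_x&=\begin{pmatrix}\omega-\omega_{x,N}-2\mu'+i\gamma_N&-\mu\\ -\mu^*&-\omega-\omega_{x,G}-2\mu'-i\gamma_G\end{pmatrix}-2\Sigma\,{\bf pp}^\dagger,\\
\zeta_c&=i\sqrt{2\kappa}\,\sigma_z\alpha_{\rm in},\qquad \zeta_x=i\sigma_z\sqrt{2\gamma}\,\beta_{\rm in}+\sqrt2\,{\bf p}\,\hat f .
\end{aligned}\tag{7}
$$

The output is $\alpha_{\rm out}=(\hat a_N,\hat a_G^\dagger)^T=\sqrt{2\kappa}\,\alpha-\alpha_{\rm in}$ [17].

The retarded phonon self-energy $\Sigma({\bf q},\omega)$ has ${\rm Im}\,\Sigma=-\Gamma$, where $\Gamma\ge0$ is the rate $n_x\gamma_{xp}$ of Ref. [5]. The phonon force obeys $\langle\hat f^\dagger\hat f\rangle=2\Gamma n_T$ and $[\hat f,\hat f^\dagger]=2\Gamma$, with $n_T$ the Bose factor. We make no assumption on the shape of $\Gamma$.

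Multiplying Eq. (6) from the left by $(\Lambda_xW^{-1},1)$ eliminates the excitons:

$$
\mathcal K\alpha=\zeta_x+\Lambda_xW^{-1}\zeta_c,\qquad \mathcal K=\Lambda_xW^{-1}\Lambda_c-W.\tag{8}
$$

Stability makes $\mathcal L$, and hence $\mathcal K$, invertible at real $\omega$.

### C. A quadrature free of phonons

The phonons enter Eq. (7) only along ${\bf p}$. Projecting Eq. (8) on ${\bf e}$ therefore removes both $\Sigma$ and $\hat f$. Physically, this projection is the balance equation for the local exciton number, which phonons conserve. Define

$$
{\bf z}^\dagger={\bf e}^\dagger(\Lambda_xW^{-1}\Lambda_c-W),\qquad \tilde{\bf z}^\dagger={\bf e}^\dagger(\Lambda_xW^{-1}\Lambda_c^\dagger-W).\tag{9}
$$

Neither vector depends on $\Sigma$ or $T$.

***Result 1.*** *For every ${\bf q}_p$, ${\bf q}$, $\omega>0$ and $T$, the quadrature $\hat Z={\bf z}^\dagger\alpha_{\rm out}$ has variance*

$$
V_*=\left[1+\frac{4\kappa s(\gamma_0+\bar\gamma)}{4\kappa\bar\gamma+\|\tilde{\bf z}\|^2}\right]^{-1}.\tag{10}
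$$

*If $g_s>0$, the normal and ghost photons are entangled, with $\mathcal E(T)\ge\mathcal E_*\equiv-\ln V_*>0$.*

*Derivation.–* Equation (8), together with $\Lambda_c-\Lambda_c^\dagger=2i\kappa\sigma_z$ and $\sigma_z{\bf e}={\bf p}$, gives the operator identity

$$
\hat Z=2i\sqrt\kappa\;{\bf p}^\dagger\sqrt\gamma\,\beta_{\rm in}-\tilde{\bf z}^\dagger\alpha_{\rm in}.\tag{11}
$$

Only independent vacuum inputs appear, so $V_*=(4\kappa\bar\gamma+\|\tilde{\bf z}\|^2)/\|{\bf z}\|^2$.

Now put ${\bf y}^\dagger={\bf e}^\dagger\Lambda_xW^{-1}$. Since $\Lambda_c$ is diagonal, $\|{\bf y}^\dagger\Lambda_c\|=\|{\bf y}^\dagger\Lambda_c^\dagger\|$. The norms of the two vectors in Eq. (9) then differ only through their cross terms:

$$
\|{\bf z}\|^2-\|\tilde{\bf z}\|^2=-2w_e\,{\rm Re}\,(2i\kappa\,{\bf y}^\dagger{\bf p})=4\kappa(1+s)\,{\rm Im}\,({\bf e}^\dagger\Lambda_x{\bf p}).
$$

Equation (7) gives ${\rm Im}\,({\bf e}^\dagger\Lambda_x{\bf p})=\bar\gamma-\mu''$. By Eq. (5), the difference equals $4\kappa\bar\gamma+4\kappa s(\gamma_0+\bar\gamma)$. This proves Eq. (10), and fact 2 gives the bound on $\mathcal E$.

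*Mechanism.–* Exciton loss sustains a flux from photons to excitons. Saturation reduces this flux whenever the exciton density rises. The resulting negative feedback acts on the one equation that the phonons cannot reach. Because Eq. (11) is an operator identity, $V_*$ is the same for any state of the phonons, thermal or not.

*Largest floor.–* The loss law of Ref. [5] is convex in ${\bf q}$, so $\bar\gamma\ge\gamma_0$. Equation (10) then gives

$$
V_*\ge\frac1{1+2s}=\frac{\Omega-3g_sn_x}{\Omega+g_sn_x},\tag{12}
$$

with equality when $\bar\gamma=\gamma_0$ and $\tilde{\bf z}=0$. The latter is a critical-coupling condition.

*Finite bandwidth.–* Let $\varphi(\omega)$ be any filter supported in $\omega>0$. Then $\int\varphi\hat Z\,d\omega=c_N\hat A+c_G\hat B^\dagger$, where $\hat A$ and $\hat B$ are normalized wave packets on opposite sides of the laser. Different frequencies are uncorrelated, so Eq. (10) holds for this pair, with $\|\tilde{\bf z}\|^2$ replaced by its $|\varphi|^2$-weighted average. The filters need no adjustment for $n_T$.

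### D. Two-photon correlations

Appendix 1 evaluates the whole matrix $\mathcal N$:

$$
\mathcal N=2\kappa\,\mathcal K^{-1}D\,(\mathcal K^{-1})^\dagger .\tag{13}
$$

The Hermitian matrix $D$ plays the role of the diffusion matrix of the generalized $P$ representation [18]. In the basis $({\bf e},{\bf p})$,

$$
\begin{aligned}
D_{ee}&=-s(\gamma_0+\bar\gamma),\\
D_{pp}&=2\Gamma(2n_T+1)+d_0,& d_0&=\frac{s\bar\gamma}{1+s}+\frac{s\gamma_0}{(1+s)^2},\\
D_{ep}&=i\big[U+(1+s)\Sigma^*\big]-\frac{s^2\,\delta\gamma}{2(1+s)},& U&=\frac12\Big[(1+s)(\epsilon+3\mu')-\frac{\epsilon+\mu'}{1+s}\Big].
\end{aligned}\tag{14}
$$

Here $\epsilon=(\omega_{x,N}+\omega_{x,G})/2$ and $\delta\gamma=(\gamma_N-\gamma_G)/2$. Temperature enters a single element. As a check, ${\bf z}^\dagger\mathcal N{\bf z}=2\kappa D_{ee}$ reproduces Eq. (10).

***Result 2.*** *The Cauchy-Schwarz excess is*

$$
\Delta=\frac{4\kappa^2}{|\det\mathcal K|^2}\Big\{|D_{ep}|^2+s(\gamma_0+\bar\gamma)\big[2\Gamma(2n_T+1)+d_0\big]\Big\}.\tag{15}
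$$

*It never decreases with temperature. Wherever $\Gamma>0$, it is positive, and $\mathcal E(T)$ decreases monotonically to $\mathcal E_*$ as $T\to\infty$.*

*Derivation.–* Equation (15) is minus the determinant of Eq. (13). For $g_s>0$ its second term is positive. For $g_s=0$ the braces equal $|g_xn_x+\Sigma|^2\ge\Gamma^2$.

Next, write $\mathcal N=\mathcal N_0+n_T{\bf ww}^\dagger$ with ${\bf w}=\sqrt{8\kappa\Gamma}\,\mathcal K^{-1}{\bf p}$, and note that ${\bf z}^\dagger{\bf w}=0$. The eigenvalues of $\mathcal N$ are nondecreasing in $n_T$. At large $n_T$, the larger one grows as $n_T\|{\bf w}\|^2$, while

$$
\det\mathcal N=n_T\|{\bf w}\|^2\,\frac{{\bf z}^\dagger\mathcal N_0{\bf z}}{\|{\bf z}\|^2}+O(1).
$$

The smaller eigenvalue therefore tends to ${\bf z}^\dagger\mathcal N_0{\bf z}/\|{\bf z}\|^2=(V_*-1)/2$. Thus $\mathcal E_*$ is the best possible temperature-independent bound.

For a purely Coulomb nonlinearity, $\Delta$ is independent of $T$, and $\mathcal E$ decays as $1/T$ without reaching zero. The nonzero floor requires saturation.

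### E. Inhomogeneous fluids

Consider $L$ sites, which may discretize a plane or form a lattice of pillars. The photon Hamiltonian $h$ is any Hermitian matrix, and the drive profile is arbitrary. Excitons are immobile, with site-dependent energies and loss rates $\gamma_j>0$. Phonons may correlate any two sites. This covers disorder and arbitrary stationary flows.

***Result 3.*** *Suppose the steady state is stable and $0<g_sn_{x,j}<\Omega/3$ on every site. At each $\omega>0$, every spatial mode of the normal emission has a ghost partner with which it is entangled at all temperatures. The partner does not depend on $\Sigma$ or $T$.*

*Derivation.–* Rotate $\hat a_j$ and $\hat b_j$ by a common phase so that $\psi_{x,j}>0$. Equations (6), (8) and (13) then hold with $2L\times2L$ blocks. Let $\mathsf E$ be the matrix whose columns are the local vectors ${\bf e}_j$. Appendix 1 shows that $\mathsf E^\dagger D\mathsf E=-2\,{\rm diag}(s_j\gamma_j)$. The matrix $\mathsf Z=\mathcal K^\dagger\mathsf E$ is independent of the phonons and satisfies

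$$
\mathsf Z^\dagger\mathcal N\mathsf Z=-4\kappa\,{\rm diag}(s_j\gamma_j)<0.\tag{16}
$$

Split $\mathsf Z$ into its normal and ghost $L\times L$ blocks, $\mathsf Z_N$ and $\mathsf Z_G$. Both are invertible. Indeed, a null vector of either would, by Eq. (16), give a negative expectation value to a diagonal block of $\mathcal N$, and those blocks are positive semidefinite.

Given a normal profile ${\bf u}\neq0$, set ${\bf v}=\mathsf Z_G\mathsf Z_N^{-1}{\bf u}$. The vector $({\bf u},{\bf v})$ lies in the range of $\mathsf Z$, where $\mathcal N$ is negative. By fact 1, the modes ${\bf u}^\dagger\hat a_N$ and ${\bf v}^T\hat a_G$ are entangled.

### F. Beyond the Bogoliubov approximation

Linearization eventually fails in a hot fluid of finite density, but exciton number conservation does not. We call the emission *classical* if all its normally ordered multi-time moments are those of a random complex field.

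***Result 4.*** *Consider the full nonlinear lattice model with $g_s=0$ and $g_x\ne0$, coupled through $\sum_j\hat\xi_j\hat b_j^\dagger\hat b_j$ to any bath in any state. Assume the polariton and bath moments involved are finite and differentiable in time. If some site has $\langle\hat b_j^\dagger\hat b_j\rangle>0$, the emission is not classical.*

The proof is in Appendix 2. It constructs a quantity, measurable in the emitted light, whose normally ordered variance vanishes exactly although it is correlated with the field. This result establishes nonclassicality. It does not establish normal-ghost entanglement, and it does not cover $g_s\ne0$.

## III. APPLICATION TO THE EXPERIMENT

The numbers below follow from substituting the published parameters of Ref. [5] in Eq. (10). No new measurement or simulation is involved.

For ${\bf q}_p=0$ and a flat exciton band, the real part of Eq. (3) gives $\omega_x+\mu'=(1+s)(\omega_x+g_xn_x)$. Set $\lambda=(\omega_x+g_xn_x)/w_p$ and $\tilde\gamma=\gamma_{\bf q}+s\gamma_0/(1+s)$. Then

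$$
\begin{aligned}
\tilde{\bf z}^\dagger{\bf p}&=-(\omega+i\tilde\gamma)\,\omega_{c,\bf q}/w_p-\lambda(\omega-i\kappa),\\
\tilde{\bf z}^\dagger{\bf e}&=(\omega+i\tilde\gamma)(\omega-i\kappa)/w_p+\lambda\,\omega_{c,\bf q}-w_e .
\end{aligned}\tag{17}
$$

The detection weights ${\bf z}$ follow by reversing the sign of $\kappa$.

The sample has, in meV,

| $\Omega$ | $\omega_{c,0}$ | $\omega_x$ | $g_sn_x$ | $g_xn_x$ | $2\kappa$ | $2\gamma_0$ |
|---|---|---|---|---|---|---|
| 3.28 | 1.54 | 1.36 | 0.19 | 0 | 0.025 | 0.12 |

We read the tabulated linewidths as full widths and treat the excitonic one as loss, as it appears in the equations of Ref. [5]. These values give $s=0.140$.

For ${\bf q}\to0$ and $\omega\to0$, the terms of Eq. (10) are $\|\tilde{\bf z}\|^2=4.1\times10^{-3}$, $4\kappa\gamma_0=3.0\times10^{-3}$ and $8\kappa s\gamma_0=8.4\times10^{-4}$, all in meV$^2$. Hence

$$
V_*\simeq0.89,\qquad \mathcal E_*\simeq0.11 .\tag{18}
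$$

These values hold at the fitted lattice temperature of 15 K, far above the crossover. They do not involve the poorly known exciton-phonon rate. Raising $\kappa$ to about $1.3\gamma_0$ at fixed density would bring $V_*$ to the bound (12), which is $0.78$.

The floor is concentrated near the laser. At ${\bf q}=0$ and $\omega\ll1$ meV,

$$
1-V_*\simeq\frac{0.11}{1+(\omega/42\,\mu{\rm eV})^2}.
$$

This band was rejected by the notch filter of Ref. [5], but it is accessible to homodyne detection with complex weights [12]. A collection efficiency $\eta$ multiplies $1-V_*$ by $\eta$. Far from the laser the floor is very small, and the better test is $g^{(2)}>2$, which is insensitive to $\eta$.

## IV. DISCUSSION

### A. From a crossover temperature to a separability temperature

The crossover of Ref. [5] compares two contributions to the diagonal of $\mathcal N$. Entanglement is set by its determinant. Phonons raise $|m|^2$ at least as fast as $n_Nn_G$, so they can dominate both spectra without making the state separable.

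Noise that changes the exciton number acts differently. Suppose the exciton loss channel has occupation $n_r$ at both sidebands, as it would if a reservoir returned excitons to the fluid. For an isotropic fluid with ${\bf q}_p=0$, this adds $2\bar\gamma n_r$ times the identity to $D$. Then

$$
D_{ee}=2\bar\gamma\,(n_r-n_r^*),\qquad n_r^*=\frac{s(\gamma_0+\bar\gamma)}{2\bar\gamma}.\tag{19}
$$

For $\Gamma>0$ we have $D_{ep}\ne0$, and the sign of $\det D$ gives a complete classification. If $n_r\le n_r^*$, the pair is entangled at every temperature. If $n_r>n_r^*$, it is entangled if and only if

$$
\coth\frac{\omega}{2T}<\frac1{2\Gamma}\left[\frac{|D_{ep}|^2}{2\bar\gamma(n_r-n_r^*)}-d_0-2\bar\gamma n_r\right].\tag{20}
$$

For the sample above, $n_r^*=0.14$ at ${\bf q}=0$. The experimental requirement is thus a low reservoir occupation, which the single-well design of Ref. [5] already favours. Equation (20) also shows that the narrow-line formula of Ref. [6], which depends only on $n_b$, cannot by itself decide separability at large occupation.

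### B. Range of validity

Results 1–3 are exact within Bogoliubov theory. They state that temperature does not destroy the entanglement at given $\Omega$, $n_x$, detunings and loss rates. In a real crystal these parameters drift with temperature, and excitons eventually ionize.

The detection weights also matter. If they have a small normalized overlap $\delta$ with ${\bf w}$, the measured variance acquires a thermal term $2\delta^2n_T\|{\bf w}\|^2$. A fixed imperfect choice therefore loses its squeezing at a finite temperature, even though the state remains entangled.

## V. CONCLUSION

We have determined the two-photon correlations of a polariton fluid coupled to lattice phonons. The vacuum-dominated regime is not needed for entanglement. The partial decoupling of Bogoliubov modes from phonons found in Ref. [5] has an exact counterpart in the emitted light, and excitonic saturation squeezes the decoupled quadrature by a temperature-independent amount. A temperature threshold appears when noise that changes the exciton number exceeds the level set by Eq. (19). Whether the entanglement floor survives beyond linearization remains open.

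## APPENDIX: DETAILS ON THE THEORETICAL MODEL

### 1. Output spectral matrix

Let $\mathcal G=\mathcal L^{-1}$, $\mathsf R={\rm diag}(\kappa,\kappa,\gamma_N,\gamma_G)$ and ${\bf d}=(0,0,1,1)^T$. Let $\Pi=(1-\sigma_z)/2$ act on each block. The photon and exciton outputs together are

$$
\mathcal A_{\rm out}=S\mathcal A_{\rm in}+\sqrt{2\mathsf R}\,\mathcal G{\bf d}\,\hat f,\qquad S=i\sqrt{2\mathsf R}\,\mathcal G\sqrt{2\mathsf R}\,\sigma_z-1 .
$$

From $\mathcal L-\mathcal L^\dagger=2i\sigma_z\mathsf R+2i\Gamma{\bf dd}^\dagger$ we find

$$
S\sigma_zS^\dagger-\sigma_z=-2\Gamma\sqrt{2\mathsf R}\,\mathcal G{\bf dd}^\dagger\mathcal G^\dagger\sqrt{2\mathsf R}.
$$

The commutator of $\hat f$ cancels the right-hand side, so the output commutators are canonical.

The moments $\langle\mathcal A_l^\dagger\mathcal A_k\rangle$ of the vacuum input form the matrix $\Pi$. Subtracting $\Pi$ from the output moments puts them in normal order. Using $\mathcal G=\mathcal G\mathcal L^\dagger\mathcal G^\dagger$, the result is $\sqrt{2\mathsf R}\,\mathcal G\mathcal D\mathcal G^\dagger\sqrt{2\mathsf R}$, where

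$$
\mathcal D=2\mathsf R\Pi+i(\Pi\mathcal L^\dagger-\mathcal L\Pi)+2\Gamma n_T{\bf dd}^\dagger=\begin{pmatrix}0&\frac12g_sn_x\sigma_y\\ \frac12g_sn_x\sigma_y&D_x\end{pmatrix},\tag{A1}
$$

$$
D_x=\begin{pmatrix}2\Gamma n_T&i(\mu+\Sigma)+2\Gamma n_T\\ -i(\mu+\Sigma)^*+2\Gamma n_T&2\Gamma(n_T+1)\end{pmatrix}.
$$

By Eq. (8), the photon rows of $\mathcal G$ are $\mathcal K^{-1}(\Lambda_xW^{-1},1)$. This gives Eq. (13) with

$$
D=D_x+Y+Y^\dagger,\qquad Y=\tfrac12g_sn_x\Lambda_xW^{-1}\sigma_y .\tag{A2}
$$

Since $\sigma_y{\bf e}=i{\bf p}$ and $\sigma_y{\bf p}=-i{\bf e}$,

$$
Y{\bf e}=\frac{is}{2}\Lambda_x{\bf p},\qquad Y{\bf p}=-\frac{is}{2(1+s)}\Lambda_x{\bf e}.
$$

With $\omega_1=\omega-(\omega_{x,N}-\omega_{x,G})/2$, the required matrix elements are

$$
\begin{aligned}
{\bf e}^\dagger\Lambda_x{\bf p}&=\omega_1+i(\bar\gamma-\mu''),&{\bf e}^\dagger\Lambda_x{\bf e}&=-(\epsilon+\mu')+i\delta\gamma,\\
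{\bf p}^\dagger\Lambda_x{\bf e}&=\omega_1+i(\bar\gamma+\mu''),&{\bf p}^\dagger\Lambda_x{\bf p}&=-(\epsilon+3\mu')+i\delta\gamma-2\Sigma,
\end{aligned}
$$

$$
{\bf e}^\dagger D_x{\bf e}=\mu'',\qquad {\bf e}^\dagger D_x{\bf p}=i(\mu'+\Sigma^*),\qquad {\bf p}^\dagger D_x{\bf p}=2\Gamma(2n_T+1)-\mu''.
$$

Substitution in Eq. (A2), followed by Eq. (5), gives Eq. (14). For example, $D_{ee}=\mu''-s(\bar\gamma-\mu'')=-s(\gamma_0+\bar\gamma)$.

*Lattice case.–* Now $\Lambda_c={\rm diag}(\omega-h+i\kappa,\,-\omega-h^*-i\kappa)$. Because $h$ is Hermitian, the photon block of Eq. (A1) still vanishes. Let $\mathsf P$ have columns ${\bf p}_j$. The phonons contribute $-2\mathsf P\Sigma\mathsf P^\dagger$ to $\Lambda_x$ and $\sqrt2\,\mathsf P\hat f$ to $\zeta_x$.

Every phonon term of $D$ therefore begins with $\mathsf P$ or ends with $\mathsf P^\dagger$, and drops out of $\mathsf E^\dagger D\mathsf E$. The remaining terms are site-diagonal, and Eq. (5) holds on each site. Each site thus contributes $D_{ee}$ with $\bar\gamma=\gamma_0=\gamma_j$, which is $-2s_j\gamma_j$.

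### 2. Proof of Result 4

Let $\rho$ be the joint state of polaritons and bath. It evolves under a generator $\mathscr L$ containing the full Hamiltonian and the photon and exciton losses. To each normally ordered monomial $O=A^\dagger B$, with $A$ and $B$ products of annihilation operators, associate the superoperator $\check O\rho=B\rho A^\dagger$. For $t_n\ge\dots\ge t_1$ define

$$
\mathbb E[O_n(t_n)\cdots O_1(t_1)]={\rm Tr}\big[\check O_ne^{\mathscr L(t_n-t_{n-1})}\cdots\check O_1\rho(t_1)\big].
$$

For photon operators these are the normally ordered output moments, up to powers of $\sqrt{2\kappa}$ [17]. The $\check O$ commute with one another, so the moments are continuous when times cross. Differentiating with respect to a time replaces $\check O$ by $[\check O,\mathscr L]$.

Suppose the emission is classical. Then $\mathbb E[|X|^2]\ge0$ for every polynomial $X$ in the photon field.

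*Step 1: positivity extends to excitons.–* For $g_s=0$ and drive amplitudes $F_j$,

$$
[\check a_j,\mathscr L]=-i\sum_kh_{jk}\check a_k-\kappa\check a_j-iF_j-\tfrac{i\Omega}{2}\check b_j .
$$

Inside $\mathbb E$, each $b_j(t)$ is therefore a limit of linear combinations of photon fields and their difference quotients. Positivity passes to the limit.

*Step 2: a quantity with zero variance.–* Fix a populated site and drop its index. Define

$$
\nu=b^\dagger b,\qquad I=-2\gamma\nu-\tfrac{i\Omega}2(b^\dagger a-a^\dagger b),\qquad Q=g_xb^\dagger b+\xi .
$$

Since $[b,H]=(\omega_x+Q)b+\frac\Omega2a$, we have

$$
[\check\nu,\mathscr L]=\check I+\mathscr J,\qquad \mathscr J\sigma=-i[Q,\,b\sigma b^\dagger].
$$

For every $\sigma$, ${\rm Tr}\,\mathscr J\sigma=0$. Also ${\rm Tr}\,\check\nu\mathscr J\sigma=0$, because $[\nu,Q]=0$.

Consider the real quantity $J=\nu(t)-\nu(0)-\int_0^tI\,dt'$. Inserting $J$ in a moment amounts to inserting $\mathscr J$ at a time $t'$ and integrating over $0<t'<t$. Apply this to one factor in $\mathbb E[J^2]$. The terms of the other factor that are earlier than $t'$ vanish, since ${\rm Tr}\,\mathscr J\sigma=0$. With $\sigma=\mathscr J\rho(t')$, the later terms give

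$$
{\rm Tr}\,\check\nu e^{\mathscr L(t-t')}\sigma-\int_{t'}^{t}dt''\,{\rm Tr}\,\check Ie^{\mathscr L(t''-t')}\sigma={\rm Tr}\,\check\nu\sigma=0 .
$$

Hence $\mathbb E[J^2]=0$ exactly.

*Step 3: a nonzero correlation.–* Since $[b,Q]=g_xb$,

$$
\mathbb E[J\,b(t)\,b^\dagger(0)]=\int_0^tdt'\,{\rm Tr}\big[b\,e^{\mathscr L(t-t')}\mathscr Je^{\mathscr Lt'}\big(\rho(0)b^\dagger\big)\big]=-ig_xt\,\langle b^{\dagger2}b^2\rangle+o(t).
$$

Positivity implies the Cauchy-Schwarz inequality, so by Step 2 the left-hand side vanishes. Therefore $\langle b^{\dagger2}b^2\rangle=0$. But positivity also implies

$$
\langle b^{\dagger2}b^2\rangle=\mathbb E[\nu^2]\ge\langle b^\dagger b\rangle^2>0 .
$$

This contradiction proves Result 4.
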